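# Dynamic Longest Common Substring in Near-Logarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the dynamic longest common substring problem, two strings of length at most $n$ change one letter at a time, and a longest string occurring in both must be reported after every change. Charalampopoulos, Gawrychowski, and Pokorski gave a solution with $O(\log^7 n)$ amortized update time. They also proved that polynomial-size data structures need $\Omega(\log n/\log\log n)$ time per substitution, even with amortization and Las Vegas randomization. We show that their lower bound has the right exponent. For every constant $\varepsilon>0$, we give a Las Vegas data structure of near-linear size that handles substitutions in both strings in $O(\log^{1+\varepsilon}n)$ expected amortized time. Its main ingredient is a locally consistent parsing that adapts to the frequencies of substrings and still changes little under updates. If insertions and deletions are also allowed, we obtain $O(\log^{2+\varepsilon}n)$ time.

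## 1 Introduction

A longest common substring (LCS) of two strings can be read off their suffix tree in linear time [Wei73, Far97]. Changing one letter can reshape much of that tree, so the dynamic problem calls for other methods.

> **Problem:** Fully Dynamic LCS
> **Input:** Strings $S$ and $T$ of length at most $n$.
> **Update:** Substitute a letter of $S$ or of $T$.
> **Query:** Return the length of an LCS and one of its occurrences in each string.

Amir, Charalampopoulos, Pissis, and Radoszewski [ACPR20] obtained the first sublinear update time, $\tilde O(n^{2/3})$. Charalampopoulos, Gawrychowski, and Pokorski [CGP20] reduced it to $O(\log^7 n)$ amortized. Both solutions also support insertions and deletions.

The latter paper further proves a cell-probe lower bound of $\Omega(\log n/\log\log n)$ per substitution for polynomial space. When one string is static, it achieves $O(\log n/\log\log n)$ update time in near-linear space. This leaves open how much harder the problem becomes when both strings change. We show that it costs at most a factor of $\log^\varepsilon n$ more.

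**Theorem 1.1.** *For every constant $\varepsilon>0$, Fully Dynamic LCS can be solved in $O(n\log^{1+\varepsilon}n)$ space so that the initialization and any $u$ substitutions take $O((n+u)\log^{1+\varepsilon}n)$ expected time in total. The answers are always correct.*

The expectation is for an update sequence chosen independently of the algorithm's random bits. Table 1 summarizes the bounds. With insertions and deletions, our bound is a logarithmic factor larger, and we leave that gap open.

| Operations | Update time | Reference |
|---|---|---|
| Substitutions | $\Omega(\log n/\log\log n)$ | [CGP20] |
| Substitutions | $O(\log^{1+\varepsilon}n)$ | Theorem 1.1 |
| Edit operations | $\tilde O(n^{2/3})$ | [ACPR20] |
| Edit operations | $O(\log^7 n)$ | [CGP20] |
| Edit operations | $O(\log^{2+\varepsilon}n)$ | Theorem 4.11 |

*Table 1: Bounds for two dynamic strings. The polylogarithmic upper bounds are amortized and randomized.*

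**Techniques and roadmap.** From [CGP20] we take the idea of anchoring the LCS in a locally consistent parsing, and the resulting problem of finding the best red–blue pair among pairs of strings. In Section 3 we solve that problem for $m$ pairs in $O(\log^{1+\varepsilon}m)$ time per update. We reduce one update to $O(h)$ updates on instances of size $m^{O(1/h)}$, in the spirit of Chan's bootstrapping for dynamic convex hulls [Cha01].

This alone gives about $\log^2 n$ time, because a substitution changes anchors on all $\log n$ levels of the parsing. In Section 4 we therefore let frequency, as well as length, determine the levels. One *round* of our parsing merges frequent strings only. It lowers the bound on the ratio of frequency to length by a factor $2^s$, so $O(\log n/s)$ rounds suffice.

Suppose that the two occurrences of the LCS lose their common boundaries during a round. Then either they are aligned by one of a few special positions, or the LCS is a chain of a few overlapping frequent strings. There are only about $2^{O(s)}$ such chains around any anchor. In this case we redo the round recursively in smaller steps, using instances of the pair problem that are much smaller and hence much cheaper.

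A substitution changes frequencies, so it can trigger reparsing far away, and this could compound from round to round. Heavy-tailed random thresholds keep the total effect constant in expectation.

Several of these ideas have antecedents. Merging by frequency is the principle of Re-Pair [LM00]. Restricted recompression [KRRW24] postpones merges according to length. Our windows recognize themselves in the way that synchronizing positions do [KK19]. Our thresholds exploit memorylessness, as exponential shifts do in graph decompositions [MPX13].

## 2 Preliminaries

We use the word RAM with $\Theta(\log n)$-bit words, each of which can hold a letter. Let $Y=\#_1S\#_2T\#_3$, where the three sentinels occur nowhere else, and let $N=|Y|$, which we assume to be large. *Positions* are the $N+1$ boundaries of the letters. A *fragment* $[a,b]$ consists of the letters between positions $a$ and $b$, and it contains the positions $a,\dots,b$.

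We write $\mathrm{occ}(Z)$ for the number of occurrences of $Z$ in $Y$, and $\mathrm{lcp}$ for the length of the longest common prefix. The notation $O^*(\cdot)$ hides factors $(\log\log N)^{O(1)}$. Dictionaries, predecessor structures, and priority queues on word-sized integers take $O^*(1)$ expected amortized time per operation [Wil83].

**Lemma 2.1** (Deterministic coin tossing [CV86, MSU97]). *Every sequence of word-sized integers with no two adjacent elements equal can be divided into blocks of at most four elements, where every block except the first and the last has at least two. For some $\rho=O(\log^*N)$, whether a block starts at an element depends only on the elements at distance less than $\rho$, and can be decided in $O^*(1)$ time.*

A *run* of a sequence is a maximal stretch of equal items. To *form blocks* in a sequence, we apply Lemma 2.1 to its runs, representing each run by the name of its item. Every place where we form blocks has its own dictionary, which names items in the order in which it first sees them.

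The next lemma is proved in Section 4.6.

**Lemma 2.2.** *With $O^*(N\log N)$ expected initialization time and $O^*(\log N)$ expected amortized time per substitution, we can find in $O^*(1)$ time the lcp and the lexicographic order of two fragments, or of their reverses. Each fragment may come from any current or past version of $Y$.*

We hash strings by Karp–Rabin fingerprints [KR87] and confirm every match with Lemma 2.2. Names of strings are therefore always correct.

## 3 LCP for Two Families of Pairs of Strings

This section concerns the following problem from [CGP20].

> **Problem:** Two Families
> **Input:** Red and blue *points*, each a pair $p=(x_p,y_p)$ of strings.
> **Update:** Insert or delete a point.
> **Query:** Return a red $p$ and a blue $q$ that maximize the *value* $\mathrm{lcp}(x_p,x_q)+\mathrm{lcp}(y_p,y_q)$.

We assume a unit-time oracle for the lcp and the order of any two strings ever inserted. Such an oracle also handles prefixes of these strings.

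**Theorem 3.1.** *For every constant $\varepsilon>0$, an initially empty instance of Two Families that never holds more than $m$ points can be maintained deterministically in $O(\log^{1+\varepsilon}m)$ amortized time per update.*

We split the problem into subproblems and keep their optimal values in a heap. No subproblem will overestimate a value. It therefore suffices to show that one of them attains the optimum.

### 3.1 Clusters

A *key* is a string followed by a terminator. Terminators are ordered arbitrarily, are smaller than letters, and do not count towards lcp values. Let $Z$ be a set of keys, called *separators*. They divide the other keys into lexicographic *gaps*. The *depth* of a key $x$ is $d(x)=\max_{z\in Z}\mathrm{lcp}(x,z)$, or $0$ if $Z$ is empty.

We group keys into *clusters* using the compacted trie of $Z$. There are three kinds:

- the keys equal to a given separator;
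- the keys that leave the trie in the interior of a given edge;
- the keys that leave the trie at a given node, through a given slot before, between, or after its children.

**Lemma 3.2.**

*(a) For distinct clusters $C$ and $C'$, the function $\mathrm{lcp}(x,x')$ on $C\times C'$ is a constant, or is $d(x)$, or is $d(x')$. It does not change if both keys are truncated to their depths.*

*(b) A cluster of the second or third kind lies within two gaps.*

*(c) Making a key of $C$ a separator splits $C$ into $O(1)$ clusters. Clusters and depths outside $C$ do not change.*

*Proof.* Keys from different clusters diverge at the lowest common ancestor of the places where they leave the trie. If one cluster lies above the other, this is the upper place. Otherwise it is a fixed node. This proves (a).

Keys leaving an edge lie just before or just after all the separators below it, and a slot lies in one gap. This proves (b). A new separator adds one leaf and at most one inner node, both at the location of $C$. This proves (c). ∎

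The cluster and depth of a key are found in $O(\log(|Z|+2))$ time, by a binary search and a weighted ancestor query on a dynamic tree [AHLT05].

We choose separators by the *median rule with threshold $t$*: when a gap holds $t$ keys, counted with multiplicity, its median becomes a separator. Gaps then hold fewer than $t$ keys. Each new separator can be charged to $t/2$ insertions, and it *moves* (changes the cluster or depth of) at most $2t$ keys.

Fix a large constant $h$. In the counts of recursive updates below, the hidden constants do not depend on $h$. By rebuilding, we may assume that at most $M=2m$ keys are ever inserted. They receive distinct terminators, and deleted keys are retained for the purpose of choosing separators. Put $b=\lceil M^{1/h}\rceil$ and $t_i=\lceil M/b^i\rceil$. Instances of constant size are solved naively, so assume $b\ge h$.

We maintain sets $\emptyset=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_h$. Level $i\geq 1$ follows the median rule with threshold $t_i$, and adds each of its medians to $Z_h,\dots,Z_i$, in this order. Let $d_i$ denote depth at level $i$. Level $0$ has one cluster, and level $h$ has only singletons.

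**Lemma 3.3.** *A cluster of level $i-1$ contains $O(b)$ clusters of level $i$. An insertion causes, amortized, $O(1/t_i)$ additions to $Z_i$ and $O(1)$ moves at level $i$.*

*Proof.* Any two medians chosen by level $i$ have at least $\lfloor(t_i-1)/2\rfloor$ keys between them. A gap of $Z_{i-1}$ thus contains $O(b)$ separators of $Z_i$, and Lemma 3.2(b,c) gives the first claim. For the second, the rate of additions to $Z_i$ is at most $\min(1,\sum_{j\le i}2/t_j)=O(1/t_i)$. ∎

### 3.2 One Number and One String

We first treat a special case.

**Lemma 3.4.** *The bound of Theorem 3.1 holds for points $(a_p,y_p)$, where $a_p$ is an integer and the value of a pair is $\min(a_p,a_q)+\mathrm{lcp}(y_p,y_q)$.*

*Proof.* **Finding the best partner of one point.** We can maintain a set of points, and find in it the best partner of a given $(a,y)$, in $O(\log m)$ time per operation. Keep the compacted trie of the keys $y_q$ in a top tree [AHLT05]. This is a hierarchical decomposition of height $O(\log m)$ into *parts* with at most two boundary nodes. It supports updates, and making any two nodes the boundary of the whole tree, with $O(\log m)$ splits and joins.

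Each part stores the maximum $a_q$ of its leaves. A part with two boundary nodes also stores the maximum of $a_q+e_q$, where $e_q$ is the string-depth at which $q$ hangs off the path between them.

For a query, temporarily insert $y$, make it and the root the boundary, and descend. A subpart hanging off a single node of the path is evaluated from its maximum $a_q$. Suppose instead that the path splits into an upper and a lower subpart. If the lower one contains some $a_q\ge a$, the upper one can be ignored. Otherwise the value stored in the lower one is exact, and we descend into the upper one.

**Reducing to few leaders.** Cluster the keys $y_p$. An optimal pair $(p,q)$ lies in a common cluster $C$ of some level $i-1$ and in different clusters of level $i$. By Lemma 3.2(a), one of the points, say $p$, can be replaced by any point of its level-$i$ cluster without changing the lcp. We may thus assume that $p$ is a *leader*, the point of its color with the largest number in that cluster.

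For each $C$ and each color, let $A$ be the $O(b)$ leaders of this color. Let $B$ be all points of the other color in $C$. It remains to maintain the best pair in $A\times B$.

**Reducing to few partners.** We keep a subset $B'\subseteq B$, a recursive instance on $A\cup B'$, and the best-partner structure on $B\setminus B'$. Points inserted into $B$ go to $B'$.

Each $p\in A$ has its own *reserve* in $B'$. When $p$ is new or its reserve is deleted, we move its best partner from $B\setminus B'$ to $B'$ and make it the reserve, unless $B\setminus B'$ is empty. After every $b$ changes to $A$ and $B$, we empty $B'$ and choose all reserves again.

The set $B\setminus B'$ only shrinks between these resets. Hence the reserve of $p$ is at least as good a partner as any point of $B\setminus B'$, and the recursive instance attains the optimum. It has $O(b)$ points, and it receives $O(1)$ amortized updates per change to $A$ or $B$.

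By Lemma 3.3, an update causes $O(h)$ such changes in total. The amortized time therefore satisfies
$$U(m)\le ch\cdot U(cm^{1/h})+O_h(\log m)$$
for an absolute constant $c$. If $ch(2/h)^{1+\varepsilon}\le 1/2$, induction gives $U(m)=O(\log^{1+\varepsilon}m)$. ∎

### 3.3 Two Strings (Proof of Theorem 3.1)

Cluster the two coordinates separately. The *level-$i$ class* of a key $x$ consists of the keys that start with the shortest prefix of $x$ that is not a prefix of any key of $Z_i$. A separator forms a class by itself.

A class is a lexicographic interval within one cluster, and $d_i$ is constant on it. Keys in different classes have $\mathrm{lcp}(x,x')\le\min(d_i(x),d_i(x'))$, with equality if they share a cluster. If $Z_i\ne\emptyset$, distinct keys in one class have $\mathrm{lcp}(x,x')>d_i(x)$.

An *$(i,j)$-cell* is the set of current points with a given $x$-class of level $i-1$ and a given $y$-class of level $j-1$. Its *subcells* are the $(i+1,j+1)$-cells inside it. Put $D=b^4$. A cell becomes *active* when it has more than $D$ points, and ceases to be active when it has at most $D/2$.

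Each nonempty subcell is *labeled* with a color present in it. The label is switched only when that color disappears. We maintain three kinds of subproblems.

1. For each $x$-cluster of each level $i$, we keep an instance of Lemma 3.4 on the pairs $(d_i(x_p),y_p)$. We treat $y$-clusters symmetrically.
2. For each $x$-class, we sort its points by $y$ and divide them into segments of between $D$ and $4D$ points. A sole segment may be smaller. Every two adjacent segments, or the sole segment, form a recursive instance.
3. In each active $(i,j)$-cell, we represent every subcell by its strings truncated to depths $d_i$ and $d_j$, colored with its label. For each color and each pair of clusters of levels $i$ and $j$, we select the representatives that maximize $d_i$, $d_j$, and $d_i+d_j$. These $O(b^2)$ points form a recursive instance.

A representative stands for any actual point of its color in its subcell, so no value is overestimated.

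**Correctness.** Let $(p,q)$ be optimal. Let $i$ and $j$ be the first levels at which their $x$-classes and their $y$-classes, respectively, differ. If they share an $x$-cluster of level $i$ or a $y$-cluster of level $j$, a subproblem of kind 1 gives their exact value. If their common $(i,j)$-cell is inactive, it consists of at most $D$ consecutive points of an $x$-class, so kind 2 applies.

In the remaining case, the subcell of $p$ is monochromatic, since a point of the other color in it would be a strictly better partner than $q$. The same holds for $q$. Both points are thus represented with their own colors. By Lemma 3.2(a), on their clusters the value is a constant plus the sum of a fixed subset of the four depths. The points selected in kind 3 attain it.

**Running time.** All work outside the recursive instances takes $O_h(\log^{1+\varepsilon}m)$ amortized time, using search trees and heaps. Kind 2 receives $O(h)$ amortized updates, by Lemma 3.3 and the usual splitting and merging of segments. Updates of kind 3 have four sources.

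- *An addition to $Z_i$, say in the first coordinate.* It affects only cells with first index $i$ or $i+1$ inside one cluster of level $i-1$. Only $O(ht_{i-1}/D)$ of these are active. The net change to their instances is $O(ht_{i-1}b^2/D)=O(t_i)$, which is $O(1)$ amortized per level.
- *Activations and deactivations.* An activation and the next deactivation cost $O(b^2)$ updates, and are charged to $D/2$ arrivals in the cell. An update causes $O(h^2)$ arrivals amortized, so the cost is $O(1)$.
- *A label switch in a subcell with more than $D/4$ points.* All its points arrived after the label was last set, so again the amortized cost is $O(1)$.
- *An insertion or deletion in a smaller subcell of an active cell.* The cells containing the point shrink along each diagonal $(i,j),(i+1,j+1),\dots$. So this happens at most once per diagonal, or $O(h)$ times.

Thus $U(m)\le ch\cdot U(cm^{4/h})+O_h(\log^{1+\varepsilon}m)$. Choosing $h$ with $ch(5/h)^{1+\varepsilon}\le1/2$ proves Theorem 3.1. ∎

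## 4 Fully Dynamic LCS

We now prove Theorem 1.1. Fix a small constant $\delta>0$ and put
$$H=\lceil\log^\delta N\rceil,\quad q=H^{-2},\quad K=\Theta(\log\log N),\quad r=\Theta(\rho K),\quad g=3r,\quad R=\Theta(r^2).$$
The constants in $K$, $r$, and $R$ are chosen sufficiently large, in this order. Note that $K$, $r$, $g$, and $R$ are all $O^*(1)$.

### 4.1 A Frequency-Sensitive Parsing

A *parsing* divides $Y$ into *pieces* at positions called *cuts*. Pieces are compared as strings. A *break* is a cut at the boundary of a run of pieces, and a *gram* is a sequence of $g$ consecutive pieces. We need two properties.

- A parsing is *consistent* if, for any two equal fragments, the offsets split into three possibly empty intervals as follows. The first and the last contain at most $r$ cuts of each fragment. In the middle one, the two fragments have the same cuts.
- A parsing is *$\theta$-sparse* if every gram spells a string $Z$ with $\mathrm{occ}(Z)\le\theta|Z|$.

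The parsing into single letters is consistent and $N$-sparse. Suppose that a fragment $Z$ contains $k\ge g$ pieces of a $\theta$-sparse parsing. The shortest of $\lfloor k/g\rfloor$ disjoint grams in it shows that
$$\mathrm{occ}(Z)\le\theta|Z|/\lfloor k/g\rfloor.\tag{1}$$

The operation $\mathrm{Shrink}$ forms blocks in the sequence of pieces and makes each block one piece. If two equal fragments have the same cuts, they still do after $\mathrm{Shrink}$, except within $O(\rho)$ runs of their ends. A fragment with $k$ breaks retains between $k/4-1$ and $k/2+O(1)$ cuts. In particular, $\mathrm{Shrink}$ preserves consistency.

**Windows.** Given a parsing, we define *windows* and their *cores* by levels. A level-$0$ window is a piece, and is its own core. Windows are compared as sequences of pieces.

To obtain level $k+1$, form blocks in the sequence of level-$k$ windows. Every block with more than $\rho$ runs on both sides yields a window. Its *children* are the windows in the block, those in the $\rho$ runs on each side, and one further window on each side. The window is the union of its children. Its core is the union of the cores in the block.

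**Lemma 4.1.**

*(a) Windows of one level have strictly increasing starts and ends. Neighbors touch or overlap, and their cores tile a fragment. A core of level $k\ge1$ contains at least $2^k$ pieces and at least $2^{k-1}$ breaks.*

*(b) Wherever the piece sequence of a level-$k$ window occurs, it is a level-$k$ window with the same core. It also determines where the next window of that level starts and where the previous one ends.*

*(c) A piece lies in $O(\rho)$ windows of each level.*

*(d) Among the level-$k$ windows inside a fragment, all except those in the first and last $O(\rho)$ runs belong to blocks whose windows are inside the fragment.*

*Proof.* Parts (a) and (d) follow from the construction.

For (b), the children occur at the new place by induction. They are consecutive there: a window between two of them would lie inside their union, and so would occur at the original place too. The children delimit all the runs that Lemma 2.1 inspects, so the same block is formed. The first child of the next window and the last child of the previous one are among these children.

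For (c), if a piece lies in $\pi$ windows of level $k$, it lies in at most $\pi/2+O(\rho)$ windows of level $k+1$. ∎

**Merging.** Suppose that some windows of positive level are declared *rare*, including all windows of some level $k^*$ and above. A window is *clean* if it is not rare and contains no rare window. The operation $\mathrm{Merge}$ deletes every cut in the interior of the core of a clean window. Cores are nested or disjoint, so the new pieces are the maximal cores of clean windows.

**Lemma 4.2.**

*(a) A fragment that contains no rare window contains $O(\rho k^*)$ breaks after merging.*

*(b) Suppose that two parsings share a sequence $I$ of consecutive pieces, and that the same windows inside $I$ are rare in both. Then $I$ has a prefix and a suffix strictly between which the merged parsings have the same cuts. Each of the two is empty or lies within a clean window of positive level of one of the parsings.*

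*(c) A piece lies in $O(\rho)$ inclusion-minimal rare windows, over all levels together.*

*Proof.* (a) Let $J_k$ be the union of the cores of the level-$k$ windows inside the fragment. These windows are clean, and $J_{k^*}$ is empty. By Lemma 4.1(d), $J_k\setminus J_{k+1}$ consists of cores from $O(\rho)$ runs.

Blocks consist of whole runs, so the cuts between the cores of one run are either all deleted or all kept. If they are kept, the resulting pieces are equal. Each run therefore contributes $O(1)$ breaks, at its ends.

(b) Take the longest prefix and the longest suffix of the stated kind. Consider a cut strictly inside $I$ that is deleted in only one parsing. By Lemma 4.1(b), the clean window responsible extends beyond an end of $I$. So the cut lies in the prefix or the suffix.

(c) Among these windows, let $u$ have the lowest level $k$. Any other one, $v$, ends before $u$ ends or starts after $u$ starts. Consider the first case. Some level-$k$ window ends where $v$ does. It starts before $u$, so it contains the piece. Distinct minimal windows have distinct ends, and Lemma 4.1(c) bounds their number. The second case is symmetric. ∎

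**Rounds.** A *round* has an integer parameter $s$ with $H^3\le s\le\log N$. It takes a consistent $\theta$-sparse parsing $P$ and computes
$$P_1=\mathrm{Merge}(P),\qquad P_2=\mathrm{Merge}(P_1),\qquad P'=\mathrm{Shrink}(P_2).$$
The first merge lowers the frequencies, but one change to $P$ may alter about $s$ runs of $P_1$. The second merge absorbs these runs. Put
$$\theta_1=2^{-2s}\theta,\qquad\theta_2=2^{-8s}\theta,\qquad L=2^{2s}.$$

The *type* of a first-stage window is its sequence of pieces. The type of a second-stage window is its string. Let $|w|$ be the length of type $w$ in letters. Let $c(w)$ be the number of windows of type $w$, where in the second stage we count levels $1,\dots,K-1$.

Every type in each stage draws an independent factor $\xi_w=2^JV\in[1,2^s)$. Here $V$ is uniform in $[1,2)$, and $\Pr[J=j]$ is proportional to $(1-q)^j$ for $0\le j<s$. A precision of $O(\log N)$ bits suffices. Rare windows of positive level are defined as follows.

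- *First stage.* A window is rare if it has more than $L$ pieces, or if $\max(c(w),1)<\theta_1|w|\xi_w$. Thus all windows of level $2s+1$ are rare.
- *Second stage.* Windows of level at least $K$ are rare. Any other window is rare if $\max(c(w),1)<\theta_2|w|\xi_w$ and its string is not *protected*.

Protection comes from first-stage types $w$ that have at most $L$ pieces and satisfy $2^s\theta_2|w|>1$. Such a type becomes *heavy* when $c(w)\ge\theta_1|w|$, and ceases to be heavy when $c(w)<\theta_1|w|/2$. A heavy type protects the at most $L^2$ strings spelled by its consecutive pieces. If instead $2^s\theta_2|w|\le1$, these strings have thresholds at most $1$ and need no protection. Hence:

(★) *A second-stage window of level below $K$ is not rare if its string is spelled by consecutive pieces of a non-rare first-stage window of positive level.*

Call a string $Z$ *frequent* if $\mathrm{occ}(Z)\ge\theta_2|Z|$. Substrings of frequent strings are frequent. So is every non-rare window of positive level, in either stage. Call a fragment *simple* if it is frequent or lies within a piece of $P$. All pieces of $P_1$ and $P_2$ are simple.

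**Lemma 4.3.** *Two copies of a sequence of $P$-pieces have the same cuts in $P_1$ and in $P_2$, except in a prefix and a suffix called margins. Each margin contains $O(\rho K)$ breaks of $P_2$ in either copy, and is a concatenation of $O(1)$ simple fragments.*

*Apart from simplicity, this also holds for copies in two different states of the round, provided that corresponding windows inside them have the same status and that (★) holds for the first-stage windows of both states.*

*Proof.* We describe the prefix. Lemma 4.2(b), applied to the first stage, gives a prefix $F_1$ with no rare first-stage window. It contains $O(\rho s)<2^{K-1}$ breaks of $P_1$, and hence no second-stage window of level $K$. By (★) it contains no rare second-stage window, so it has $O(\rho K)$ breaks of $P_2$.

Advance to the next cut of $P_1$, and apply Lemma 4.2(b) to the common $P_1$-pieces, if there are any. This gives a fragment $F_2$ with no rare second-stage window, which again has $O(\rho K)$ breaks. The margin consists of $F_1$, part of a $P_1$-piece, and $F_2$. Each of these is simple. ∎

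**Lemma 4.4.**

*(a) The numbers of $P_2$-breaks in two equal fragments differ by $O(r)$. If the fragments have no common $P_2$-piece at the same offset, each is a concatenation of $O(r)$ simple fragments.*

*(b) The parsing $P'$ is consistent and $2^{-s}\theta$-sparse.*

*Proof.* Combine the consistency of $P$ with Lemma 4.3. Two equal fragments have the same cuts in $P$, $P_1$, and $P_2$, except in two end parts. Each end part has at most $r+O(\rho K)\le 2r$ breaks of $P_2$ and consists of $O(r)$ simple fragments. If there is no common piece, the middle part lies within two pieces of $P_2$. This proves (a).

After $\mathrm{Shrink}$, the differences at each end are confined to $r/2+O(\rho K)\le r$ cuts. So $P'$ is consistent.

A gram $F$ of $P'$ contains at least $6r-O(1)$ breaks of $P_2$. Remove $2r+1$ of them from each end. By Lemma 4.2(a), the remainder contains a rare second-stage window. If that window has level at least $K$, it contains at least $2^{K-1}$ breaks of $P_1$, and hence a rare first-stage window. So the remainder contains a window $w$ of one of two kinds.

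- The window has more than $L$ pieces of $P$. Then (1) gives $\mathrm{occ}(F)\le2^{-s}\theta|F|$.
- The window, in either stage, is rare because of its count. Every occurrence of $F$ has the same $P$-cuts and $P_1$-cuts on $w$. By Lemma 4.1(b), $\mathrm{occ}(F)\le c(w)<2^{-s}\theta|F|$. ∎

### 4.2 Maintaining a Round

A *patch* replaces at most $r$ consecutive pieces of a parsing by at most $r$ pieces. A substitution is a patch of the parsing into letters. $\mathrm{Shrink}$ turns one patch into one patch in $O^*(1)$ time. We now show that a round is almost as stable.

The proof uses neither consistency nor sparsity. These properties may therefore fail while a substitution is being processed.

**Lemma 4.5.** *Suppose that $P$ undergoes $u$ patches, chosen independently of the round's random factors. Then $P'$ undergoes at most $u+O^*(q)(u+N)$ patches in expectation. The expected time, including initialization, is $O^*(s)(u+N)$.*

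*Proof.* We proceed in *elementary steps*. A step either applies a patch with the status of every type held fixed, or *flips* the status of a single window. A patch of $P$ is handled in the following order.

1. Compute the new first-stage counts, and add the protections of newly heavy types.
2. Let $\sigma$ be the first-stage statuses given by the smaller of each type's old and new counts. Switch to $\sigma$, in increasing order of level.
3. Apply the patch.
4. Switch from $\sigma$ to the new statuses, in decreasing order of level.
5. Remove the protections of types that are no longer heavy.

When a type changes status, we flip its windows one by one. There is one exception. If a first-stage type currently contains another rare window, its status does not affect which windows are clean, so we only record the change. After every first-stage step, and after every change of protection, we bring the second-stage statuses up to date. Steps 1 and 5 ensure that (★) holds throughout.

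**Effect of a step.** Apply Lemma 4.3 to the parts on either side of the patch, or on either side of one piece of the flipped window. For a second-stage flip, use Lemma 4.2 instead. We find that $P_2$ changes within a fragment that has $r+O(\rho K)$ breaks. Hence $P'$ undergoes one patch.

**Cost of a step.** We store $P_1$ and $P_2$ by their breaks. For each level from $1$ to $k^*$, predecessor structures hold the windows, the boundaries of their runs, and the unclean windows. Each type has a list of its windows. A window stores the fingerprints of its core and of the parts to its left and right. These are computed from its $O(\rho)$ runs of children, using precomputed tables for geometric sums.

A step affects $O^*(1)$ first-stage windows per level. In the prefixes and suffixes given by Lemma 4.2(b), the proof of Lemma 4.2(a) identifies $O(\rho)$ candidate breaks per level. We test a candidate by finding the pieces on its two sides, with a binary search for the highest clean window whose core contains a given letter.

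Thus $P_1$ is updated in $O^*(s)$ time, and it changes in $O^*(s)$ runs. This affects $O^*(s)$ second-stage windows, and $P_2$ is updated in the same way. A step therefore takes $O^*(s)$ time. It remains to count the flips.

**First-stage flips.** Let $\tau$ be the random threshold of a type. The definition of $J$ gives
$$\Pr[J=j]=O(q)\,(\Pr[J>j]+e^{-qs}).$$
Hence, at every point beyond $t$, the density of $\tau$ is $O(q/t)(\Pr[\tau>t]+e^{-qs})$. Suppose that $\max(c(w),1)$ changes between $t$ and $t+\Delta$, where $\Delta=O^*(1)$. The expected number of flips for this type is at most
$$(t+\Delta)\Pr[t<\tau\le t+\Delta]=O^*(q)\,(\Pr[\tau>t]+e^{-qs}).\tag{2}$$

Because of the order in steps 2 and 4, the flips are performed only if no window properly inside $w$ is rare under $\sigma$. This event is independent of $\tau$. Together with $\tau>t$, it says that $w$ is a minimal rare window under $\sigma$.

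The counts of $O^*(s)$ types change, and each of these types has a window containing an old or a new piece of the patch. By Lemma 4.2(c), only $O^*(1)$ of them are minimal rare under $\sigma$. Summing (2), with each term multiplied by the probability of the above event, gives $O^*(q)(1+se^{-qs})$ expected flips. This is $O^*(q)$, since $qs\ge H$.

**Second-stage flips caused by counts.** Consider a first-stage step. A changed second-stage window that lies within a fragment $F_1$ from the proof of Lemma 4.3 is non-rare by (★), whatever its count. Every other changed window contains one of $O(r)$ pieces of $P_1$: those at the site of the step and those at the outer ends of the two fragments $F_1$.

So only $O^*(1)$ types can change status, and their counts change by $O^*(1)$. These counts do not depend on the second-stage factors. By (2), the step causes $O^*(q)$ flips in expectation.

**Flips caused by protection.** When $w$ becomes or ceases to be heavy, at most $L^2\cdot2^s\theta_2|w|=2^{-s}\theta_1|w|$ windows flip. This quantity also exceeds the number of strings that we enumerate. We charge the event to $\theta_1|w|/2$ unit changes of $c(w)$. Including the initialization, there are $O^*(s)(u+N)$ unit changes in total. Since $s2^{-s}\le q$, the lemma follows. ∎

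### 4.3 Anchoring the LCS

We arrange the rounds recursively. A *chain* with parameter $s$ starts from a consistent $\theta$-sparse parsing, and passes the output of each operation to the next.

- If $s\ge H^4$, it performs $8H+1$ rounds with parameter $s/H$, followed by $\lceil\log R\rceil$ applications of $\mathrm{Shrink}$.
- Otherwise it performs $10s$ applications of $\mathrm{Shrink}$.

Every round has an *inner chain* with the same parameter and the same input as the round. The output of an inner chain is not used. The *root chain* starts from the single letters with $\theta=N$. Its parameter $s_0$ is the least power of $H$ that is at least $\log N$. The recursion has depth $O(1/\delta)$.

All the structures described below are updated once per substitution, after the parsings. We perform deletions before insertions.

**Stops.** Consider a round with input $P$. The *successor* of an occurrence of a gram $\kappa$ of $P$ is the sequence of the next $g$ pieces, or of all remaining pieces if there are fewer. We treat it as a key whose terminator names its piece sequence.

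For each $\kappa$, we cluster the multiset of its successors by the median rule with threshold $\lceil\theta_2|\kappa|\rceil$. We rebuild this structure after every $\lceil\theta|\kappa|\rceil$ insertions. The end of an occurrence of $\kappa$ is a *right stop* if its successor is not a separator. *Left stops* are defined symmetrically. The *landmarks* of the round are its stops and the breaks of $P_2$.

**Lemma 4.6.** *Each gram has $O(2^{8s})$ separators, and a simple fragment contains $O(r)$ stops. A patch of $P$ inserts, deletes, or moves $O^*(1)$ keys and costs $O^*(s)$ time, both amortized.*

*Proof.* By sparsity, $\kappa$ has at most $\theta|\kappa|$ successors at a time. The median rule then gives the bounds on separators, moves, and time.

Consider a cut in a frequent fragment $Z$, with more than $r+g$ cuts of $Z$ on each side. Let $\kappa$ be the gram that ends there. By consistency, all occurrences of $Z$ have the same $2g$ pieces around this cut. The successor thus has multiplicity at least $\theta_2|Z|\ge\theta_2|\kappa|$. No gap holds that many keys, so the successor is a separator. The left side is symmetric. ∎

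**Marks.** A *mark* is a position together with a surrounding fragment, its *context*. Each chain has the following families of marks.

- *Stop marks,* for each of its rounds. Every stop is a mark, whose context extends for $R$ landmarks in both directions.
- *Run marks,* for each parsing to which it applies $\mathrm{Shrink}$, including the parsings $P_2$ of its rounds. The root chain also has run marks for the single letters. For a run of a piece $c$, the context extends for $R$ breaks beyond the run in both directions. Let $[a,b]$ be the maximal extension of the run, within the context, that has period $|c|$. We mark $a$ and $b$. We also mark the positions of $[a,b]$ that are less than $a+2|c|$ and congruent to the run's cuts modulo $|c|$.

Contexts are cut off at the ends of $Y$. A position lies in $O^*(1)$ contexts of each family. Run marks are computed with Lemma 2.2.

Fix a nonempty LCS $X$. Let $X_S$ and $X_T$ be its leftmost occurrences in $S$ and in $T$. A cut, piece, left stop, or right stop is *common* if it appears at the same offset in both. A chain *catches* $X$ if it has marks at equal offsets in $X_S$ and $X_T$ whose contexts contain $X_S$ and $X_T$, respectively.

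**Lemma 4.7.** *If $X_S$ and $X_T$ have a common piece in a parsing, and each contains fewer than $R$ breaks, then the run marks of that parsing catch $X$.*

*Proof.* Let $c$ be the common piece, and consider its two runs. Their contexts contain $X_S$ and $X_T$. Extend $c$ with period $|c|$ as far as possible within $X$. If the extension ends strictly inside $X$ on some side, that position is marked in both occurrences.

Otherwise each occurrence lies within its fragment $[a,b]$. It starts before $a+|c|$, since otherwise shifting it by $|c|$ would give an earlier occurrence in the same string. So the first offset congruent to that of $c$ is marked in both. ∎

Say that $X$ is *long* in a parsing if $X_S$ contains at least $4g$ cuts. Say that $X$ *enters* a round if all of the following hold:

- $X$ is long in the input of the round;
- each of $X_S$ and $X_T$ is a concatenation of $O(r)$ simple fragments, with the constant from Lemma 4.4(a);
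- each contains fewer than $R$ landmarks;
- there is no common left stop and no common right stop.

In that case, (1) shows that each occurrence meets at most $2^{10s}$ pieces of the input.

**Lemma 4.8.** *Either the root chain catches $X$, or $X$ enters some round whose inner chain catches $X$.*

*Proof.* If $X$ is not long in the parsing into letters, Lemma 4.7 applies to that parsing. Otherwise, consider the root chain, or the inner chain of a round that $X$ enters. We show that this chain catches $X$ or that $X$ enters one of its rounds. The lemma then follows by descending through the recursion.

First, $X$ is not long in the last parsing of the chain.

- In the root chain, the rounds bring the sparsity parameter below $1/N$. No gram can then exist.
- In an inner chain with rounds, the rounds bring it below the parent round's $\theta_2$. No fragment that is simple for the parent then contains a gram. So $X_S$ has $O(rg)\le R$ cuts, and the remaining operations leave $O(1)$.
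- In an inner chain without rounds, $10s$ halvings leave $O(1)$ cuts.

Consider the first operation after which $X$ is not long. Suppose that it is a $\mathrm{Shrink}$. In its input, $X_S$ has $O(r)$ breaks. By consistency, so does $X_T$, and there is a common piece. Lemma 4.7 applies.

Suppose that it is a round. Then $X_S$ has $O(r)$ breaks of $P_2$, and by Lemma 4.4(a) so does $X_T$. If there is a common piece of $P_2$, Lemma 4.7 applies. Otherwise both occurrences consist of $O(r)$ simple fragments. By Lemma 4.6 they contain $O(r^2)<R$ landmarks. If there is a common stop, its marks catch $X$. If there is none, $X$ enters the round. ∎

### 4.4 Reduction to Small Instances

Each mark of the root chain becomes a point in a single instance of Two Families. Its two strings are the part of the context to its right and the reverse of the part to its left. Marks to the left of $\#_2$ are red, and the others are blue. The value of any red–blue pair is the length of a common substring of $S$ and $T$. If the root chain catches $X$, some pair has value $|X|$.

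For inner chains we need smaller instances. Fix a round with parameter $s$ and input $P$. In this subsection, pieces, grams, stops, and landmarks refer to this round.

For each mark of the inner chain, and each gram $\kappa$ that starts within $3g$ pieces of it, we create a point, colored as above according to where $\kappa$ starts. Its *right string* begins as $\kappa$. We repeatedly append the successor of the last gram, as long as all of the following hold:

- the current end lies in the mark's context and is not the end of $Y$;
- the string contains fewer than $R$ landmarks and at most $2^{10s}$ pieces;
- no successor appended so far began at a right stop.

If the last successor appended began at a right stop, we call it the *tail*. The rest of the string is the *body*. The *right shape* of the point consists of the body, as a string, and the cluster of the tail, if there is one. The *right depth* is the depth of the tail, or $0$ if there is none.

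The left string, shape, and depth are defined symmetrically. The left string is reversed, and $\kappa$ is then removed from it.

For each gram $\kappa$ we keep one instance of Two Families. For each color and each pair of shapes, it holds the points that maximize the left depth, the right depth, and their sum. Integer priority queues maintain this selection.

**Lemma 4.9.** *Each of these instances has $2^{O(Rs)}$ points.*

*Proof.* Given $\kappa$, we encode the piece sequence of a right body in $O(Rs)$ bits. The cluster of the tail takes $O(s)$ more bits, and the left side is symmetric. The body is a sequence of grams, each of which is a separator for the preceding one. We use three kinds of description, each of $O(s)$ bits.

*One gram.* By Lemma 4.6 it has $O(2^{8s})$ possibilities, given its predecessor.

*The grams meeting a simple fragment $Z$.* Describe the first and last $O(1)$ of them individually. If any remain, then $Z$ is frequent. Let $\kappa'$ be the gram just before the remaining ones. By consistency, $\kappa'$ followed by the remaining grams is parsed identically in every occurrence of $Z$. This piece sequence therefore occurs at least $\theta_2|\kappa'|$ times, whereas $\kappa'$ occurs at most $\theta|\kappa'|$ times. Once the number of grams is given, there are at most $2^{8s}$ possibilities.

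*The grams meeting a run of $P_2$.* Let $c$ be the run's piece. Apply consistency to the run without its first copy of $c$ and the run without its last copy. This shows that, apart from $O(r)$ pieces at each end, the $P$-cuts in the run have period $|c|$. The first $|c|$ letters of the body in this periodic zone are covered by two simple fragments. Describe these as above, and describe $O(1)$ grams at the ends individually. The rest is determined by the number of pieces in a period and the total number of pieces.

Apart from its last gram, the body meets at most $R$ runs of $P_2$. The bound follows. ∎

**Lemma 4.10.** *If $X$ enters the round and its inner chain catches $X$, then one of these instances has a pair of value $|X|$.*

*Proof.* Let $z_1,\dots,z_u$ be the common cuts in the middle interval given by the consistency of $P$. Then $u\ge3g$. Each occurrence has at most $r$ cuts before $z_1$ and at most $r$ after $z_u$.

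Choose $i$ with $1\le i\le u-g$ such that both $(i-1)\bmod g$ and $(u-i)\bmod g$ are less than $g-r$. These conditions exclude at most $2r<g$ residues. We can therefore take $z_i$ within $3g$ pieces of the marks that catch $X$. Let $p$ and $p'$ be the red and blue points created for these marks and the gram $\kappa=[z_i,z_{i+g}]$.

Let $z_j$ be the last of the cuts $z_{i+g},z_{i+2g},\dots$. At each earlier cut of this progression, the two occurrences have the same preceding gram and the same successor. A stop there would be common, so there is none. The limits on context, landmarks, and pieces are not exceeded inside $X$. Hence both right strings reach $z_j$ and include the successor at $z_j$.

By the choice of $i$, both successors extend strictly beyond $X$. They therefore contain the mismatch that follows $X$. At most one of them is a tail, because $z_j$ is not a common stop. There are two cases.

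- Neither is a tail. Then the mismatch lies in both bodies. All points with these right shapes have the same lcp of their right strings.
- One is a tail. Then the other is a separator of the same gram and belongs to a body. By Lemma 3.2(a), for points with these right shapes the lcp is at least a constant, or at least a constant plus the depth of the tail. Equality holds for $p$ and $p'$.

The left side is symmetric. Thus, for points with the shapes and colors of $p$ and $p'$, the value is at least a constant plus the sum of a fixed subset of the four depths. For $p$ and $p'$ this expression equals $|X|$. Some pair of selected points makes it at least as large, and no value exceeds $|X|$. ∎

**Wrap-up.** We keep the optima of all instances in a priority queue. By Lemmas 4.8 and 4.10, the largest one is the LCS length, and its pair of points gives the occurrences. If no pair has positive value, the LCS is empty.

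Consider the initialization followed by $N$ substitutions. The input of any operation has passed through $O(H)$ rounds, and it is independent of that operation's own random factors. By Lemma 4.5, it undergoes at most
$$2N\,(1+O^*(H^{-2}))^{O(H)}=O(N)$$
patches in expectation. Each family of marks thus undergoes $O^*(N)$ changes in expectation.

A point of an inner chain depends only on the pieces, landmarks, clusters, and depths within $O(g)$ pieces of its mark's context. All marks of the chain come from parsings at least as coarse as $P$. One change to these data therefore affects $O^*(1)$ points per family, and we find them by predecessor queries.

A point is computed in $O^*(s)$ time, without traversing its grams. We store the pieces of $P$ in balanced trees on chunks of $\Theta(2^{10s})$ pieces, so ranks and selections among nearby pieces take $O(s)$ time. We then inspect the next $R$ landmarks in each direction. Shapes are looked up in a search tree, using Lemmas 2.2 and 4.9.

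Apply Theorem 3.1 with $\delta$ in place of $\varepsilon$ and with $m=\min(2^{O(Rs)},N^2)$. In a chain with parameter $s$, each family of marks costs $O^*(s^{1+\delta})$ per substitution. This also holds for the root chain.

A chain has $O(H^3)$ families, and its rounds cost $O^*(s)$ in total. There are $O(s_0/s)$ chains with parameter $s$, and a constant number of values of $s$. Since $s_0\le H\log N$, the expected time per substitution is
$$O^*(H^3s_0^{1+\delta})=\log^{1+O(\delta)}N.$$
For small enough $\delta$, this is $O(\log^{1+\varepsilon}n)$.

We rebuild everything, with fresh random bits, after $N$ substitutions. We also rebuild as soon as the work exceeds twice the bound on its expectation. By Markov's inequality, this changes the expected time by a constant factor. It also limits the space to $O(n\log^{1+\varepsilon}n)$ and keeps all names word-sized. This proves Theorem 1.1. ∎

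### 4.5 Handling Insertions and Deletions

The inner chains rely on fixed positions to navigate and compare fragments in $O^*(1)$ time. When positions shift, we can still use the simpler part of the construction.

**Theorem 4.11.** *For every constant $\varepsilon>0$, an LCS of two strings of length at most $n$ can be maintained under insertions, deletions, and substitutions by a Las Vegas algorithm in $O(\log^{2+\varepsilon}n)$ expected amortized time per operation.*

*Proof.* Apply $\mathrm{Shrink}$ to the single letters $O(\log n)$ times, until $O(1)$ pieces remain. Put the run marks of all these parsings into one instance of Two Families. They catch $X$, by the argument for $\mathrm{Shrink}$ in Lemma 4.8.

Store each parsing in a balanced tree with lengths, and store each mark relative to its run. An edit causes one patch per parsing, and so changes $O^*(\log n)$ marks.

Represent $Y$, its reverse, the pieces, and the strings of the points with the data structure of [GKK+18]. It splits and concatenates persistent strings in $O(\log n)$ time with high probability, and it answers lcp and order queries in constant time. Theorem 3.1 and periodic rebuilding give the bound. ∎

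### 4.6 Comparing Fragments (Proof of Lemma 2.2)

Repeat $Y$ periodically in both directions, and build windows over its single letters, storing one period. Each level covers the whole text. After $O(\log N)$ levels a single run remains. By Lemma 4.1, a substitution replaces $O(\rho)$ windows per level.

We keep the windows and the boundaries of their runs in predecessor structures. We also record the history of each memory cell of these structures, indexed by time. Past versions can then be read with $O^*(1)$ overhead.

**Sorting the windows.** For each level, we keep all distinct windows ever created in a lexicographically sorted list, and likewise their reverses. We use two known structures.

- The list of [AFG+14, Theorem 1] answers lcp queries in constant time. It inserts a string in constant time, given its place and its lcp values with both neighbors.
- The structure of [Kop12] answers order queries on a list, and predecessor queries in disjoint subsets of it. Queries and insertions take $O(\log\log N)$ expected time. An element can join several subsets through adjacent copies.

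By Lemma 4.1(a,b), no window is a proper prefix of another window of its level. Moreover, in two distinct windows of level $k+1$, the first differing children start at the same offset. Their order and lcp thus follow from their $O(\rho)$ runs of children and the list of level $k$.

To find the place of a new window, encode each run $w^t$ of its children by a token. The token is $(w,1,-t)$ if the next child is larger than $w$, and $(w,0,t)$ otherwise. This encoding preserves lexicographic order.

Store the encodings in a trie of depth $O(\rho)$, with one token component per edge. The edges leaving a node are indexed either by integers or by a subset of the level-$k$ list. The neighbors of the new window are then found with $O(\rho)$ predecessor queries. An insertion takes $O^*(1)$ expected time.

**Answering a query.** To compare the texts starting at positions $i$ and $j$, let $u_k$ be the first level-$k$ window that starts at or after $i$. Say that level $k$ *passes* if the text from $i$ to the end of $u_k$ also occurs at $j$. If a level passes, so do all lower levels.

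By Lemma 4.1(b), level $k$ passes exactly when two conditions hold:

- the first level-$k$ window at or after $j$ equals $u_k$ and has the same offset;
- the two preceding windows, which then end at equal offsets, have a common suffix that reaches back to $i$ and $j$.

We find the highest passing level $k$ by binary search. If no level passes, the lcp is $0$.

Starting from $u_k$, compare the two sequences of level-$k$ windows run by run. At the top level, the texts agree forever. At any other level they differ within $O(\rho)$ runs, because otherwise level $k+1$ would pass. The first differing windows start at equal offsets, and their lcp locates the mismatch.

Finally, we cap the result by the lengths of the two fragments and read off their order. Reverses are handled symmetrically. ∎
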